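\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Ai}{\mathrm{Ai}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A short proof of the large gap asymptotics \\ for the Airy process on two intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the asymptotic formula of Blackstone, Charlier and Lenells for the Airy kernel determinant on two intervals, with a smaller error term. The global parametrix is built from Lam\'e's equation, and the whole expansion comes from one residue at infinity.
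\end{abstract}

\section{Introduction}

After rescaling, the top eigenvalues of the Gaussian Unitary Ensemble converge to the Airy point process, the determinantal process with kernel
\[
K^{\Ai}(x,y)=\frac{\Ai(x)\Ai'(y)-\Ai'(x)\Ai(y)}{x-y}.
\]
Fix $\vec x=(x_1,x_2,x_3)$ with $x_3<x_2<x_1<0$. The process avoids the set $J=(x_3,x_2)\cup(x_1,+\infty)$ with probability
\[
F(\vec x)=\det(1-K^{\Ai})_{L^2(J)}>0 .
\]
Blackstone, Charlier and Lenells \cite{BCL} determined how $F(r\vec x)$ behaves as $r\to+\infty$. We give a proof of their theorem in which each computation takes a few lines.

For a single half-line, Tracy and Widom \cite{TW} found that
\begin{equation}\label{TW}
\log\det(1-K^{\Ai})_{L^2(-r,+\infty)}=-\frac{r^3}{12}-\frac18\log r+\frac{\log 2}{24}+\zeta'(-1)+\Or(r^{-3/2}),
\end{equation}
and the value of the constant was proved in \cite{BBD,DIK}. With several intervals, an oscillating term appears. It was detected for the sine kernel by Widom \cite{Widom} and identified as a $\theta$-function by Deift, Its and Zhou \cite{DIZ}. Later work on this phenomenon includes \cite{FK} for the sine kernel, \cite{BCL,BCLbulk,KM} for the Airy kernel, and \cite{BCLbessel,XZZ} for the Bessel and confluent hypergeometric kernels.

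The statement needs some notation. Write
\[
Q(z)=(z-x_1)(z-x_2)(z-x_3)=z^3-a_1z^2+a_2z-a_3,\qquad E=\R\setminus J=(-\infty,x_3]\cup[x_2,x_1].
\]
Let $\sqrt Q$ be the branch that is analytic in $\C\setminus E$ and positive on $(x_1,+\infty)$. It is negative on $(x_3,x_2)$. Define the polynomial $q$ and the number $q_0$ by
\begin{equation}\label{qdef}
q(z)=-z^2+\frac{a_1}{2}z-q_0,\qquad \int_{x_3}^{x_2}\frac{q(s)\,ds}{\sqrt{|Q(s)|}}=0,
\end{equation}
and put
\[
T=\int_{x_3}^{x_2}\frac{ds}{\sqrt{|Q(s)|}},\qquad
\tau=\frac iT\int_{x_2}^{x_1}\frac{ds}{\sqrt{|Q(s)|}},\qquad
\Omega=\int_{x_2}^{x_1}\frac{2q(s)\,ds}{\sqrt{|Q(s)|}}.
\]
The Jacobi function $\theta(z)=\sum_{m\in\mathbb Z}e^{2\pi imz+\pi im^2\tau}$ is even, has period $1$, and satisfies $\theta(z+\tau)=e^{-2\pi iz-\pi i\tau}\theta(z)$. Its zeros are simple and form the set $\frac{1+\tau}{2}+\mathbb Z+\tau\mathbb Z$. It is positive on $\R$.

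\begin{theorem}\label{thm}
Fix $x_3<x_2<x_1<0$. There is a constant $C=C(\vec x)$ such that, as $r\to+\infty$,
\begin{equation}\label{main}
F(r\vec x)=\exp\Big(c\,r^3-\frac12\log r+\log\theta(\nu)+C+\Or(r^{-3/2})\Big),
\end{equation}
where $\nu=-\frac{\Omega}{2\pi}r^{3/2}$ and
\[
c=\frac{x_1^3+x_2^3+x_3^3-(x_1+x_2)(x_1+x_3)(x_2+x_3)}{12}+\frac{q_0}{3}(x_1+x_2+x_3).
\]
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{BCL}, where the error term is $\Or(r^{-1})$ and $T$ is written as $1/(2c_0)$. Krasovsky and Maroudas \cite{KM} independently proved \eqref{main} with error $o(1)$, and they also computed $C$. Like \cite{BCL}, we leave $C$ undetermined.
\end{remark}

\begin{remark}
The coefficient of $\log r$ arises below as $\frac1{16}-3\cdot\frac3{16}$: the branch point at infinity contributes $\frac1{16}$, and each $x_j$ contributes $-\frac3{16}$. The same count with one endpoint gives the $-\frac18$ in \eqref{TW}.
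\end{remark}

\subsection{Outline of the proof}

As in \cite{DIZ,BCL,KM}, we express a logarithmic derivative of $F$ through a Riemann--Hilbert (RH) problem \cite{IIKS}, and we apply the Deift--Zhou method \cite{DZ} with Bessel parametrices at the endpoints. In \cite{BCL,KM}, much of the labour comes afterwards, in simplifying the result. In \cite{BCL} this takes four-term expansions of a $\theta$-function parametrix at each endpoint, identities for $\theta$ and its derivatives at eight points, the evaluation of elliptic integrals, an averaging argument, and Riemann's bilinear identity. The proof in \cite{KM} also relies on $\theta$-function identities and averaging. Three changes make this stage unnecessary.

\begin{enumerate}
\item We write $r\partial_r\log F(r\vec x)$ as an integral over a large circle. The solution of the RH problem then never has to be evaluated at an endpoint.
\item We define the global parametrix $P$ by a linear differential equation in a variable $u$ proportional to $r^{3/2}$. The equation gives $\tr(P^{-1}P'\sigma_3)$ in closed form, and it shows that $L=\sqrt Q\,P\sigma_3P^{-1}$ is an explicit quadratic matrix polynomial. The function $\theta$ enters once, through a second antiderivative of the Weierstrass function.
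\item We observe that the first correction to $P$ has residue $L(x_j)/(16q(x_j))$ at $x_j$. The coefficient of $\log r$ then follows from $L^2=QI$. What is left over is the derivative of a bounded function, and one integration by parts disposes of it.
\end{enumerate}

Several of the ingredients are known. The residue formula behind the first step is the identification of the determinant with an isomonodromic tau function \cite{JMMS,HI}; for the sine kernel, the derivative was already read off at infinity in \cite{DIZ}. The solutions of Lam\'e's equation that we use go back to Hermite \cite[Chapter XXIII]{WW}, and $L$ is the Lax matrix of one-gap KdV theory \cite{DMN}. Kuijlaars and Mo \cite{KMo} constructed global parametrices without $\theta$-functions by means of meromorphic differentials. Buckingham and Miller \cite{BM}, following Its, avoid $\theta$-function calculations by deriving differential equations from a global parametrix; we go in the opposite direction.

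No result of \cite{BCL,KM} is assumed. We quote two standard formulas for resolvent kernels, stated in Section \ref{sec:diff}, textbook properties of special functions, and the $L^2$-boundedness of the Cauchy operator.

\subsection{Organization of the paper}

Section \ref{sec:diff} contains the differential identity. The global parametrix, the $g$-function and the local parametrices occupy Sections \ref{sec:global}--\ref{sec:local}, and Section \ref{sec:small} estimates the error. Theorem \ref{thm} is proved in Section \ref{sec:proof}. Appendix \ref{app} lists what we need about Airy and Bessel functions.

Throughout, $t=r^{3/2}$ and $\epsilon_j=(-1)^{j+1}$, so that near $x_j$ the set $E$ is given by $\epsilon_j(z-x_j)\le0$. On $\R$, the subscripts $+$ and $-$ denote boundary values from above and below. Powers and logarithms are principal. We use the matrices
\[
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
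\sigma_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
\sigma_-=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
N_\epsilon=\begin{pmatrix}1&i\epsilon\\1&-i\epsilon\end{pmatrix}\quad(\epsilon=\pm1),
\]
together with $\sigma_1=\sigma_++\sigma_-$ and $\mathcal J=\sigma_+-\sigma_-$. They satisfy
\begin{equation}\label{N}
N_\epsilon\sigma_3N_\epsilon^{-1}=\sigma_1,\qquad N_\epsilon\mathcal J=(i\epsilon)^{-\sigma_3}N_\epsilon .
\end{equation}

\section{Differential identity for $F$}\label{sec:diff}

By scaling, $F(r\vec x)$ is the determinant of $1-K$ on $L^2(J)$, where
\[
K(x,y)=\frac{h(y)^{\mathsf T}f(x)}{x-y},\qquad
f(x)=\begin{pmatrix}\Ai(rx)\\ \Ai'(rx)\end{pmatrix},\qquad
h(y)=\begin{pmatrix}\Ai'(ry)\\ -\Ai(ry)\end{pmatrix}.
\]
Since $F>0$, the operator $1-K$ is invertible. Let $\mathcal R$ be the kernel of $(1-K)^{-1}K$. The first fact we quote is the endpoint formula (see \cite{TW})
\begin{equation}\label{endpoint}
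\partial_{x_j}\log F(r\vec x)=\epsilon_j\mathcal R(x_j,x_j).
\end{equation}
The second is the theorem of Its, Izergin, Korepin and Slavnov \cite{IIKS}, \cite[Lemmas 2.8 and 2.12]{DIZ}: the matrix
\[
Y(z)=I-\int_J\frac{\big((1-K)^{-1}f\big)(s)\,h(s)^{\mathsf T}}{s-z}\,ds
\]
has determinant $1$, and on $J$
\begin{equation}\label{IIKS}
Y_+=Y_-(I-2\pi i fh^{\mathsf T}),\qquad
\mathcal R(x,y)=\frac{h(y)^{\mathsf T}Y_+(y)^{-1}Y_+(x)f(x)}{x-y}.
\end{equation}
The density in the integral is smooth and decays rapidly. Hence $Y$ is bounded at infinity and grows at most logarithmically at the $x_j$.

As in \cite{CD,KM}, we make the jumps constant by setting $\Psi(z)=Y(z)\Phi(rz)$, where $\Phi$ is the Airy matrix \eqref{Phi}. Our lenses are the vertical strips over $E$, and we encode them in the piecewise constant matrix
\[
M(z)=\begin{cases}I\mp\sigma_-,&\re z\in E,\ \pm\im z>0,\\ I,&\re z\in J.\end{cases}
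\]

\begin{lemma}[RH problem for $\Psi$]\label{lem:Psi}
For each $r>0$:
\begin{enumerate}
\item[(a)] $\Psi$ is analytic in $\C\setminus E$, and $\det\Psi=1$.
\item[(b)] In the interior of $E$ we have $\Psi_+=\Psi_-(I+\sigma_+)$ and $(\Psi M)_+=(\Psi M)_-\mathcal J$.
\item[(c)] $\Psi(z)M(z)e^{\frac23tz^{3/2}\sigma_3}=\Or(z^{1/4})$ as $z\to\infty$.
\item[(d)] Near $x_j$ we have $\Psi=G_j(I+\ell_j\sigma_+)$, where $G_j$ is analytic and $\ell_j(z)=\frac{\epsilon_j}{2\pi i}\log\big(\epsilon_j(z-x_j)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The definition of $\Phi$ and $\det\Phi=1$ give
\begin{equation}\label{fh}
2\pi i\,f(x)h(y)^{\mathsf T}=\Phi_+(rx)\sigma_+\Phi_+(ry)^{-1}.
\end{equation}
Also $\Phi_+=\Phi_-(I+\sigma_+)$ on $\R$. Thus $\Psi_+=Y_-\Phi_+(I-\sigma_+)=\Psi_-$ on $J$, while on $E$ only $\Phi$ jumps. Since $(I-\sigma_-)(I+\sigma_+)(I-\sigma_-)=\mathcal J$, this proves (a) and (b). Part (c) follows from \eqref{Phiinf}. Finally, $\ell_j$ jumps by $1$ across $E$. So $\Psi(I-\ell_j\sigma_+)$ has an isolated singularity at $x_j$ of size $\Or(\log^2|z-x_j|)$, which is removable.
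\end{proof}

For a function $\phi$ on the circle $|z|=\rho:=|x_3|+2$, write
\[
\langle\phi\rangle=\frac1{2\pi i}\oint_{|z|=\rho}z\,\phi(z)\,dz .
\]
If $\phi$ is analytic for $|z|\ge\rho$, this is the coefficient of $z^{-2}$ in its Laurent series at infinity.

\begin{proposition}\label{prop:diff}
Let $\Lambda=\frac12\tr\big[(\Psi^{-1}\Psi')^2\big]$. Then $r\partial_r\log F(r\vec x)=\langle\Lambda\rangle$.
\end{proposition}

\begin{proof}
Multiplying $\Psi$ on either side by a constant invertible matrix does not change $\Lambda$. So $\Lambda$ is analytic in $\C\setminus\{x_1,x_2,x_3\}$. By Lemma \ref{lem:Psi}(d),
\[
\Psi^{-1}\Psi'=(I+\ell_j\sigma_+)^{-1}\Big(G_j^{-1}G_j'+\frac{\epsilon_j\sigma_+}{2\pi i(z-x_j)}\Big)(I+\ell_j\sigma_+).
\]
As $\sigma_+^2=0$, the pole of $\Lambda$ at $x_j$ is at most simple, with residue $\frac{\epsilon_j}{2\pi i}(G_j^{-1}G_j')_{21}(x_j)$. On the other hand, \eqref{IIKS} and \eqref{fh} give, for $x\in J$ near $x_j$,
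\[
2\pi i\,\mathcal R(x,x)=(\Psi^{-1}\Psi')_{21}(x)=(G_j^{-1}G_j')_{21}(x).
\]
By \eqref{endpoint}, the residue is $\partial_{x_j}\log F(r\vec x)$. Hence $\langle\Lambda\rangle=\sum_jx_j\partial_{x_j}\log F(r\vec x)=r\partial_r\log F(r\vec x)$.
\end{proof}

\section{Global parametrix}\label{sec:global}

In this section $u$ is a free variable. A dot denotes $\partial_u$, and a prime denotes $\partial_z$.

\subsection{An elliptic function}

Let $\wp$ be the Weierstrass function with periods $T$ and $\tau T$, and put $\mu(u)=\frac{a_1}3+\wp\big(u+\frac{1+\tau}2T\big)$. The classical inversion of the elliptic integral \cite[\S\S23.3, 23.5(ii), 23.6(iv)]{NIST} says that
\begin{equation}\label{mu}
\dot\mu^2=4Q(\mu),\qquad \ddot\mu=2Q'(\mu),\qquad \mu(0)=x_2,
\end{equation}
and that $\mu$ moves from $x_2$ down to $x_3$ and back as $u$ runs through $[0,T]$. Consequently
\begin{equation}\label{mean}
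\int_0^T\phi(\mu(u))\,du=\int_{x_3}^{x_2}\frac{\phi(s)\,ds}{\sqrt{|Q(s)|}}
\end{equation}
for continuous $\phi$. Let $\bar\mu$ be the mean of $\mu$ over $[0,T]$, and let
\[
Z(u)=\int_0^u\big(\bar\mu-\mu(v)\big)\,dv,\qquad u\in\R .
\]
This function is periodic, hence bounded.

\begin{lemma}
We have
\begin{align}
Z(u)&=\partial_u\log\theta(u/T),\label{Z}\\
3q(z)&=-Q'(z)-\tfrac{a_1}2(z-\bar\mu).\label{q}
\end{align}
\end{lemma}

\begin{proof}
The function $\mu(u)+\partial_u^2\log\theta(u/T)$ has periods $T$ and $\tau T$, and the poles of its two terms cancel. So it is constant, and averaging over $[0,T]$ shows that the constant is $\bar\mu$. Since $\theta'(0)=0$, this gives the classical formula \eqref{Z}.

The two sides of \eqref{q} differ by a constant. At $z=\mu(u)$, both have mean zero over $[0,T]$: the left side by \eqref{qdef} and \eqref{mean}, and the right side because $Q'(\mu)=\ddot\mu/2$.
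\end{proof}

\subsection{Lam\'e's equation}

For $u\in\R$, let $W(z,u)$ be the solution of
\[
\dot W=UW,\qquad W(z,0)=I,\qquad U=\begin{pmatrix}0&1\\ z+2\mu(u)-a_1&0\end{pmatrix}.
\]
It is entire in $z$ and has determinant $1$. For $z\in\C\setminus(-\infty,x_1]$, put
\begin{equation}\label{k}
\beta(z)=\frac{(z-x_1)^{1/4}(z-x_3)^{1/4}}{(z-x_2)^{1/4}},\qquad
k(z)=\frac1T\int_0^T\frac{\sqrt{Q(z)}}{z-\mu(v)}\,dv=\frac{\sqrt{Q(z)}}T\int_{x_3}^{x_2}\frac{ds}{(z-s)\sqrt{|Q(s)|}},
\end{equation}
and define the global parametrix by
\begin{equation}\label{P}
P(z,u)=W(z,u)\,\beta(z)^{-\sigma_3}N_1\,e^{-uk(z)\sigma_3}.
\end{equation}
Its determinant is $-2i$. The function $\beta$ continues analytically to $\C\setminus E$, and $\beta_+=i\beta_-$ on $E$. So by \eqref{N},
\begin{equation}\label{betajump}
(\beta^{-\sigma_3}N_1)_+=(\beta^{-\sigma_3}N_1)_-\,\mathcal J\qquad\text{on }E .
\end{equation}

\begin{proposition}\label{prop:P}
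The matrix $P$ has the following properties.
\begin{enumerate}
\item[(a)] $P$ is $T$-periodic in $u$. Moreover $P^{\pm1}=\Or\big((1+|z|)^{1/4}\big)$, uniformly for $u\in\R$ and $z$ bounded away from $x_1,x_2,x_3$.
\item[(b)] $P\sigma_3P^{-1}=L/\sqrt Q$, where $L$ is the polynomial
\begin{equation}\label{L}
L(z)=\begin{pmatrix}\dot\mu/2&z-\mu\\[2pt] \frac{Q(z)-Q(\mu)}{z-\mu}&-\dot\mu/2\end{pmatrix}=z^2\sigma_-+\Or(z).
\end{equation}
In particular, $L^2=QI$.
\item[(c)] $k'=\dfrac{z-\bar\mu}{2\sqrt Q}$ and $\tr(P^{-1}P'\sigma_3)=\dfrac{Z(u)}{\sqrt Q}$.
\item[(d)] $\big\langle\frac12\tr[(P^{-1}P')^2]\big\rangle=\frac1{16}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $m^\pm=(\pm\sqrt{Q(z)}-\dot\mu/2)/(z-\mu)$. By \eqref{mu} and Taylor's formula for the cubic $Q$,
\[
\dot m^\pm+(m^\pm)^2=\frac{Q(z)-Q(\mu)-Q'(\mu)(z-\mu)}{(z-\mu)^2}=z+2\mu-a_1 .
\]
So the vectors $(1,m^\pm)^{\mathsf T}\exp\int_0^um^\pm dv$ solve $\dot\psi=U\psi$. At $u=0$ we have $m^\pm=\pm\beta^2$, and comparing initial values gives
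\begin{equation}\label{Floquet}
P=\frac1\beta\begin{pmatrix}1&1\\ m^+&m^-\end{pmatrix}\begin{pmatrix}d^+&0\\0&id^-\end{pmatrix},\qquad d^\pm=\exp\int_0^u(m^\pm\mp k)\,dv .
\end{equation}
The function $\dot\mu/(z-\mu)$ has mean zero over a period, so $m^\pm$ has mean $\pm k$. Hence $P$ is periodic, and it suffices to prove the bound for $u\in[0,T]$. For bounded $z$ it is clear from \eqref{P}. For large $z$ it follows from \eqref{Floquet}, because $\beta\sim z^{1/4}$, $m^\pm=\Or(z^{1/2})$ and $m^\pm\mp k=\Or(z^{-1/2})$.

(b) Since $Q(\mu)=\dot\mu^2/4$, the vector $(1,m^\pm)^{\mathsf T}$ is an eigenvector of $L$ with eigenvalue $\pm\sqrt Q$. By \eqref{Floquet}, this says that $LP=\sqrt Q\,P\sigma_3$.

(c) From $\dot P=UP-kP\sigma_3$ and $U'=\sigma_-$ we get
\[
\partial_u(P^{-1}P')=P^{-1}\sigma_-P-k'\sigma_3+k\,[\sigma_3,P^{-1}P'].
\]
Multiply by $\sigma_3$ and take the trace. The commutator drops out, and (b) gives
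\[
\partial_u\tr(P^{-1}P'\sigma_3)=\frac{z-\mu}{\sqrt Q}-2k' .
\]
By periodicity the left side has mean zero, which is the formula for $k'$. The right side is then $\dot Z/\sqrt Q$. At $u=0$, we have $\tr(P^{-1}P'\sigma_3)=-\frac{\beta'}\beta\tr(\sigma_3\sigma_1)=0$ by \eqref{N}. Integrating in $u$ proves (c).

(d) On $(-\infty,x_3)$ we have $k_+=-k_-$, so $P_+=P_-\mathcal J$ by \eqref{betajump}. The matrix $z^{-\sigma_3/4}N_1$ has the same jump. Hence $H=PN_1^{-1}z^{\sigma_3/4}$ is analytic for $|z|>|x_3|$. It has determinant $1$ and is $\Or(z^{1/2})$, so it is analytic and invertible at infinity. Therefore $P^{-1}P'$ is conjugate to $H^{-1}H'-\frac{\sigma_3}{4z}=-\frac{\sigma_3}{4z}+\Or(z^{-2})$, and (d) follows.
\end{proof}

\section{The $g$-function}\label{sec:g}

Define
\[
g(z)=-\frac23\sqrt{Q(z)}-\frac{a_1}3k(z),\qquad z\in\C\setminus(-\infty,x_1].
\]

\begin{lemma}\label{lem:g}
The following statements hold.
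\begin{enumerate}
\item[(a)] $g'=q/\sqrt Q$, $\re g_\pm=0$ on $E$, and $g(z)=-\frac23z^{3/2}+\Or(z^{-1/2})$ as $z\to\infty$.
\item[(b)] $\Omega=-2\pi a_1/(3T)$.
\item[(c)] $q(x_1)>0$, $q(x_2)>0$ and $q(x_3)<0$.
\item[(d)] $\re g(z)>0$ whenever $\re z\in E$ and $\im z\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The formula for $g'$ follows from Proposition \ref{prop:P}(c) and \eqref{q}. It shows that $g_\pm$ are continuous on $\R$. In the interior of $E$, the values $\sqrt Q_\pm$ are imaginary and $g/\sqrt Q$ is real. At infinity, $\sqrt Q=z^{3/2}-\frac{a_1}2z^{1/2}+\Or(z^{-1/2})$ and $k=z^{1/2}+\Or(z^{-1/2})$.

(b) Plemelj's formula applied to \eqref{k} gives $k_+-k_-=2\pi i/T$ on $(x_3,x_2)$, so $g_+-g_-=-2\pi ia_1/(3T)$ there. On the other hand, $g(x_1)=0$, and integrating $g'_\pm$ from $x_1$ to $x_2$ gives $g_\pm(x_2)=\pm i\Omega/2$.

(c) We use a reflection argument, as in \cite[Section 3.1]{BCLbulk}. With $x_*=\frac{x_2+x_3}2$ we have $q(s)=q(x_1)-(x_1-s)(x_*-s-\frac{x_1}2)$. So \eqref{qdef} becomes
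\[
Tq(x_1)=\int_{x_3}^{x_2}\Big((x_*-s)-\frac{x_1}2\Big)\frac{\sqrt{x_1-s}\;ds}{\sqrt{(s-x_3)(x_2-s)}} .
\]
The term $x_*-s$ contributes a positive amount, since $\sqrt{x_1-s}$ decreases and the denominator is symmetric about $x_*$. As $x_1<0$, we get $q(x_1)>0$. Hence $q$ has a zero $z_1>x_1$. By \eqref{qdef}, its other zero $z_2$ lies in $(x_3,x_2)$. This gives the three signs.

(d) Let $\im z>0$. The angle $\alpha(s)=\arg(z-s)\in(0,\pi)$ increases with $s\in\R$. Because $x_3<z_2<x_2<x_1<z_1$,
\[
\arg(-g'(z))=\alpha(z_1)+\alpha(z_2)-\tfrac12\big(\alpha(x_1)+\alpha(x_2)+\alpha(x_3)\big)\in(0,\pi).
\]
So $\partial_y\re g(x+iy)=-\im g'(x+iy)>0$ for $y>0$. Now use (a) and $g(\bar z)=\overline{g(z)}$.
\end{proof}

From now on we take
\begin{equation}\label{u}
u=-\frac{a_1t}3>0,\qquad\text{so that}\qquad \frac uT=-\nu
\end{equation}
by Lemma \ref{lem:g}(b). With this choice, $k$ cancels in the product
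\begin{equation}\label{Psiinf}
\Psi^{(\infty)}:=Pe^{tg\sigma_3}=W\beta^{-\sigma_3}N_1\,e^{-\frac23t\sqrt Q\,\sigma_3}.
\end{equation}
Thus $\Psi^{(\infty)}$ is analytic in $\C\setminus E$ and is $\Or(|z-x_j|^{-1/4})$ at $x_j$. By \eqref{betajump}, it has the same jump $\mathcal J$ on $E$ as $\Psi M$.

\section{Local parametrices}\label{sec:local}

The Bessel parametrices of \cite{DIZ} can be set up at all three endpoints at once. Let $D_j$ be a disk about $x_j$ of small fixed radius, less than $1$, and put
\[
\xi_j(z)=\int_{x_j}^z\frac{q(s)\,ds}{\sqrt{Q(s)}},\qquad z\in \overline{D_j}\setminus E .
\]
Then $\xi_j\sqrt Q$ is analytic at $x_j$, and
\begin{equation}\label{xi}
\xi_j(z)\sqrt{Q(z)}=2q(x_j)(z-x_j)+\Or\big((z-x_j)^2\big).
\end{equation}
By Lemma \ref{lem:g}(c), $\xi_j$ is $\sqrt{\epsilon_j(z-x_j)}$ times an analytic function that is positive on $D_j\cap\R$. Since $D_j$ is small, it follows that $\re\xi_j>0$, that $\im\xi_j$ has the sign of $\epsilon_j\im z$, and that $|\arg\xi_j|\le\frac\pi3$ wherever $M=I$.

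On $E\cap D_j$ we have $(\xi_j^{1/2})_+=i\epsilon_j(\xi_j^{1/2})_-$. By \eqref{N}, the matrix $\xi_j^{-\sigma_3/2}N_{\epsilon_j}e^{t\xi_j\sigma_3}$ therefore has the jump $\mathcal J$ there. Define $A_j$ by
\begin{equation}\label{A}
\Psi^{(\infty)}=A_j\,\xi_j^{-\sigma_3/2}N_{\epsilon_j}e^{t\xi_j\sigma_3}.
\end{equation}
Then $A_j$ has no jump and is $\Or(|z-x_j|^{-1/2})$, so it is analytic in $D_j$. Its determinant is $\epsilon_j$. For $\pm\im z>0$ we have $g-\xi_j=g_\pm(x_j)\in i\R$. So Proposition \ref{prop:P}(a) shows that $A_j^{\pm1}$ are bounded on $\partial D_j$, uniformly in $t$. With the Bessel matrix $B_\epsilon$ of \eqref{B}, put
\[
\Psi^{(j)}=A_j\,t^{\sigma_3/2}B_{\epsilon_j}(t\xi_j).
\]

\begin{proposition}\label{prop:local}
The matrix $\Psi(\Psi^{(j)})^{-1}$ is analytic in $D_j$. Uniformly on $\partial D_j$,
\[
\Psi^{(j)}M(\Psi^{(\infty)})^{-1}=I+t^{-1}\Delta_j+\Or(t^{-2})\qquad\text{as }t\to+\infty,
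\]
with $\Delta_j=\Or(1)$. The function $\Delta_j$ is analytic in $\overline{D_j}$ except for a simple pole at $x_j$, with residue $L(x_j)/(16q(x_j))$.
\end{proposition}

\begin{proof}
The difference $\frac{\epsilon_j}{\pi i}\log(t\xi_j)-\ell_j$ is analytic in $D_j$. So the first claim follows from \eqref{B0} and Lemma \ref{lem:Psi}(d). By \eqref{Binf} and \eqref{A}, the expansion holds with
\[
\Delta_j=\frac1{8\xi_j}A_j\,\xi_j^{-\sigma_3/2}(\sigma_1-4\sigma_-)\,\xi_j^{\sigma_3/2}A_j^{-1}.
\]
By \eqref{N}, \eqref{A} and Proposition \ref{prop:P}(b),
\[
A_j\,\xi_j^{-\sigma_3/2}\sigma_1\,\xi_j^{\sigma_3/2}A_j^{-1}=\Psi^{(\infty)}\sigma_3(\Psi^{(\infty)})^{-1}=\frac L{\sqrt Q}.
\]
Hence
\[
\Delta_j=\frac L{8\xi_j\sqrt Q}-\frac12A_j\sigma_-A_j^{-1}.
\]
The last term is analytic, and \eqref{xi} gives the residue.
\end{proof}

\section{Small norm problem}\label{sec:small}

Let $\Sigma$ consist of the three circles $\partial D_j$, oriented clockwise, and the six rays in which the lines $\re z=x_j$ leave the disks.

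\begin{proposition}\label{prop:R}
Outside the disks we have $\Psi M=R_\infty R\,Pe^{tg\sigma_3}$, where $R_\infty$ is invertible and independent of $z$, and $R$ is analytic off $\Sigma$. As $t\to+\infty$,
\begin{equation}\label{R}
R=I+t^{-1}R_1+\Or(t^{-2}),\qquad R_1(z)=\sum_{j=1}^3\frac{L(x_j)}{16\,q(x_j)(z-x_j)},
\end{equation}
locally uniformly for $z$ outside $\Sigma$ and the disks.
\end{proposition}

\begin{proof}
Let $X=\Psi(\Psi^{(j)})^{-1}$ in $D_j$ and $X=\Psi M(\Psi^{(\infty)})^{-1}$ elsewhere. The jumps on $E$ cancel, so $X$ is analytic off $\Sigma$. It is bounded on bounded sets, and its determinant is a nonzero constant. For fixed $t$, it is $\Or(z^{1/2})$ at infinity by Lemma \ref{lem:Psi}(c), Lemma \ref{lem:g}(a) and Proposition \ref{prop:P}(a).

Write $X_+=X_-V$ on $\Sigma$, where $+$ is the left side. On the circles, $V$ is the matrix expanded in Proposition \ref{prop:local}. On the rays, $V=I\pm e^{-2tg}P\sigma_-P^{-1}$, and Lemma \ref{lem:g}(a),(d) gives $\re g\ge\eta(1+|z|)^{3/2}$ there for some $\eta>0$. So $V-I$ is $\Or(t^{-1})$ in $L^2(\Sigma)$ and in $L^\infty(\Sigma)$.

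Let $\mathcal C\phi(z)=\frac1{2\pi i}\int_\Sigma\frac{\phi(s)}{s-z}\,ds$. The density $X_-(V-I)$ is analytic and decays exponentially near the rays, so its Cauchy transform tends to $0$ at infinity. The difference $X-\mathcal C\big(X_-(V-I)\big)$ is entire and $\Or(z^{1/2})$, hence equal to a constant $R_\infty$. Letting $z\to\infty$ gives $\det R_\infty=\det X\neq0$. Thus $R=R_\infty^{-1}X$ satisfies
\[
R-I=\mathcal C\big(R_-(V-I)\big)=\mathcal C(V-I)+\mathcal C\big((R_--I)(V-I)\big).
\]
The boundary operator $\mathcal C_-$ is bounded on $L^2(\Sigma)$. So the first equality shows that $R_--I\in L^2(\Sigma)$, and the second that its norm is $\Or(t^{-1})$. By the Cauchy--Schwarz inequality, the last term is $\Or(t^{-2})$ locally uniformly off $\Sigma$. In $\mathcal C(V-I)$, the rays contribute an exponentially small amount. The circles contribute $t^{-1}R_1+\Or(t^{-2})$, by Proposition \ref{prop:local} and the residue theorem.
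\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

By Proposition \ref{prop:R}, outside the disks $\Psi^{-1}\Psi'$ is conjugate to
\[
tg'\sigma_3+P^{-1}P'+P^{-1}R^{-1}R'P .
\]
Cauchy's estimates applied to \eqref{R} give $R^{-1}R'=t^{-1}R_1'+\Or(t^{-2})$. On the circle $|z|=\rho$, the matrices $P^{\pm1}$ and $P'$ are bounded uniformly in $t$, by periodicity. Squaring, taking the trace and using Proposition \ref{prop:P}(b),(c), we find
\begin{equation}\label{Lambda}
\Lambda=t^2\,\frac{q^2}Q+t\,Z(u)\,\frac qQ+\frac12\tr\big[(P^{-1}P')^2\big]+\frac qQ\tr(R_1'L)+\Or(t^{-1}).
\end{equation}
This is uniform on the circle away from the six points where it meets $\Sigma$. It also holds near those points. Indeed, we may bend the rays slightly there and change $M$ accordingly. Then $\re g$ stays positive on the rays, so Section \ref{sec:small} applies as before, and no term of \eqref{Lambda} depends on $M$. By Proposition \ref{prop:diff}, it remains to apply $\langle\cdot\rangle$ to each term and integrate.

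\subsection{The term of order $t^2$}

We have $q^2-zQ=\big(\frac14a_1^2+2q_0-a_2\big)z^2+(a_3-a_1q_0)z+q_0^2$ and $1/Q=z^{-3}+a_1z^{-4}+\Or(z^{-5})$. Therefore
\begin{equation}\label{term2}
\langle q^2/Q\rangle=\tfrac14a_1^3-a_1a_2+a_3+a_1q_0=3c .
\end{equation}
The last step uses $x_1^3+x_2^3+x_3^3=a_1^3-3a_1a_2+3a_3$ and $(x_1+x_2)(x_1+x_3)(x_2+x_3)=a_1a_2-a_3$.

\subsection{The term of order $t$}

At infinity,
\begin{equation}\label{qQ}
\frac{q(z)}{Q(z)}=-\frac1z-\frac{a_1}{2z^2}+\Or(z^{-3}).
\end{equation}
By \eqref{u}, $r\partial_ru=-a_1t/2$. Using \eqref{Z} and the evenness of $\theta$, we obtain
\begin{equation}\label{term1}
t\,Z(u)\,\langle q/Q\rangle=-\frac{a_1t}2Z(u)=r\partial_r\log\theta(\nu).
\end{equation}

\subsection{The terms of order $1$}

The third term of \eqref{Lambda} contributes $\frac1{16}$, by Proposition \ref{prop:P}(d). For the fourth, \eqref{L} and \eqref{qQ} give $zqL/Q=-L-\frac{a_1}2z\sigma_-+\Or(1)$ at infinity. Hence
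\[
\Big\langle\frac{q(z)L(z)}{Q(z)(z-x_j)^2}\Big\rangle=-L'(x_j)-\frac{a_1}2\sigma_- .
\]
Multiply by $L(x_j)$ and take the trace. Since $L^2=QI$, we have $\tr(LL')=Q'$. So by \eqref{q} the result is
\[
-Q'(x_j)-\frac{a_1}2(x_j-\mu)=3q(x_j)-\frac{a_1}2\dot Z(u).
\]
With the formula \eqref{R} for $R_1$, this yields
\begin{equation}\label{term0}
\Big\langle\frac qQ\tr(R_1'L)\Big\rangle=-\frac9{16}+\kappa\dot Z(u),\qquad \kappa=\frac{a_1}{32}\sum_{j=1}^3\frac1{q(x_j)}.
\end{equation}

\subsection{Integration}

Proposition \ref{prop:diff}, together with \eqref{Lambda}, \eqref{term2}, \eqref{term1} and \eqref{term0}, gives
\[
r\partial_r\Big(\log F(r\vec x)-c\,r^3+\frac12\log r-\log\theta(\nu)\Big)=\kappa\dot Z(u)+\Or(r^{-3/2}).
\]
We integrate against $\frac{dr}r=\frac23\frac{du}u$. Because $Z$ is bounded,
\[
\int_u^{\infty}\frac{\dot Z(v)}v\,dv=-\frac{Z(u)}u+\int_u^\infty\frac{Z(v)}{v^2}\,dv=\Or(u^{-1})=\Or(r^{-3/2}).
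\]
So the expression in parentheses has a limit $C$ as $r\to+\infty$, and it differs from $C$ by $\Or(r^{-3/2})$. This proves Theorem \ref{thm}. \qed

\appendix
\section{Airy and Bessel model matrices}\label{app}

\subsection*{The Airy matrix}

Let $\omega=e^{2\pi i/3}$ and $y_n(\zeta)=\omega^n\Ai(\omega^n\zeta)$. Set
\begin{equation}\label{Phi}
\Phi=\sqrt{2\pi}\,e^{-\pi i/4}\begin{pmatrix}y_0&-y_2\\ y_0'&-y_2'\end{pmatrix}\ \text{ for }\im\zeta>0,\qquad
\Phi=\sqrt{2\pi}\,e^{-\pi i/4}\begin{pmatrix}y_0&y_1\\ y_0'&y_1'\end{pmatrix}\ \text{ for }\im\zeta<0 .
\end{equation}
The Wronskian formulas and the relation $y_0+y_1+y_2=0$ \cite[\S9.2]{NIST} give $\det\Phi=1$ and $\Phi_+=\Phi_-(I+\sigma_+)$ on $\R$. Multiplication on the right by $I-\sigma_-$ in the upper half-plane replaces $y_0$ by $-y_1$. Multiplication by $I+\sigma_-$ in the lower half-plane replaces $y_0$ by $-y_2$. Both $\Ai$ and $\Ai'$ are $\Or(\zeta^{1/4}e^{-\frac23\zeta^{3/2}})$ as $\zeta\to\infty$ in closed subsectors of $|\arg\zeta|<\pi$ \cite[\S9.7(ii)]{NIST}. Hence
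\begin{equation}\label{Phiinf}
\Phi(\zeta)Me^{\frac23\zeta^{3/2}\sigma_3}=\Or(\zeta^{1/4}),\qquad\zeta\to\infty,
\end{equation}
both for $M=I$, $|\arg\zeta|\le\frac{2\pi}3$, and for $M=I\mp\sigma_-$, $\frac\pi2\le\pm\arg\zeta<\pi$.

\subsection*{The Bessel matrix}

Let $I_0$ and $K_0$ be the modified Bessel functions. For $\epsilon=\pm1$ and $\re w>0$, set
\begin{equation}\label{B}
B_\epsilon(w)=\sqrt{2\pi}\begin{pmatrix}I_0(w)&\frac{i\epsilon}\pi K_0(w)\\[2pt] wI_0'(w)&\frac{i\epsilon}\pi wK_0'(w)\end{pmatrix}.
\end{equation}
Its determinant is $-2i\epsilon$ \cite[\S10.28]{NIST}. The functions $I_0(w)$ and $K_0(w)+I_0(w)\log w$ are even and entire \cite[\S\S10.25, 10.31]{NIST}. Therefore
\begin{equation}\label{B0}
B_\epsilon(w)=\widehat B_\epsilon(w^2)\Big(I+\frac{\epsilon\log w}{\pi i}\,\sigma_+\Big)
\end{equation}
with $\widehat B_\epsilon$ entire. As $w\to\infty$ we have \cite[\S10.40(i)]{NIST}
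\[
I_0(w)=\frac{e^w}{\sqrt{2\pi w}}\Big(1+\frac1{8w}+\Or(w^{-2})\Big),\qquad
\frac{K_0(w)}\pi=\frac{e^{-w}}{\sqrt{2\pi w}}\Big(1-\frac1{8w}+\Or(w^{-2})\Big),
\]
for $|\arg w|\le\frac\pi3$ and $|\arg w|\le\pi$ respectively. The same formulas hold for $I_0'$ and $-K_0'/\pi$ with $\frac18$ replaced by $-\frac38$. Moreover, $I_0(w)\mp\frac i\pi K_0(w)=\mp\frac i\pi K_0(e^{\mp\pi i}w)$ \cite[\S10.34]{NIST}. So this combination has the expansion displayed for $I_0$ throughout $0<\pm\arg w<\frac\pi2$, and likewise for its derivative. Since $\sigma_+-3\sigma_-=\sigma_1-4\sigma_-$, these expansions combine to
\begin{equation}\label{Binf}
B_\epsilon(w)M=w^{-\sigma_3/2}\Big(I+\frac{\sigma_1-4\sigma_-}{8w}+\Or(w^{-2})\Big)N_\epsilon\,e^{w\sigma_3},\qquad w\to\infty .
\end{equation}
This holds uniformly, both for $M=I$, $|\arg w|\le\frac\pi3$, and for $M=I\mp\epsilon\sigma_-$, $0<\pm\arg w<\frac\pi2$.

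\end{document}
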